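# The curvature of most Alexandrov surfaces at every point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh, Rouyer and Vîlcu proved that, at most points of most non-flat Alexandrov surfaces with curvature at least $\kappa$, the lower curvatures $\underline K,\underline G$ equal $\kappa$ and the upper curvatures $\overline K,\overline G$ are infinite. We prove that $\underline K=\underline G=\kappa$ and $\overline K=\infty$ hold at **every** point. The fourth equality does not extend. In fact $\overline G=\kappa$ almost everywhere, and $\overline G$ takes each value in $[\kappa,\infty]$ on a set of Hausdorff dimension $2$. We also determine the multifractal spectrum of the curvature. All these results hold for most convex surfaces in $\mathbb R^3$ as well.

## 1. Introduction

Let $\mathcal A(\kappa)$ be the Baire space of compact two-dimensional Alexandrov spaces without boundary and with curvature $\ge\kappa$, in the Gromov–Hausdorff topology. "Most" means "all outside a meager set". Put $\mathcal B=\mathcal A(\kappa)$ if $\kappa\ne0$. If $\kappa=0$, let $\mathcal B$ be the open and closed subset of surfaces with positive Euler characteristic. The surfaces left out are flat tori and flat Klein bottles.

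Write $\mu$ for area, $\omega$ for the curvature measure, and $\nu=\omega-\kappa\mu$. A *segment* is a shortest path. A *triangle* $T$ is the interior of a closed topological disc bounded by three segments whose lengths satisfy the strict triangle inequalities. Let $e(T)$ be the sum of its angles minus $\pi$, and let $\sigma(T)$ be the area of the Euclidean triangle with the same side lengths.

Alexandrov's lower and upper curvatures at $x$ are
$$\underline K(x)=\liminf\frac{e(T)}{\sigma(T)},\qquad \overline K(x)=\limsup\frac{e(T)}{\sigma(T)}\qquad(x\in T,\ \operatorname{diam}T\to0).$$
Define $\underline G_a(x)$ and $\overline G_a(x)$ in the same way, using $e(T)/\mu(T)$ and only triangles with all angles at least $a>0$. Their limits as $a\to0$ are Machigashira's curvatures $\underline G(x)$ and $\overline G(x)$.

### Known results

Machigashira [Ma] proved that $\underline G=\overline G$ almost everywhere on every Alexandrov surface. Itoh, Rouyer and Vîlcu [IRV, Theorems 3.1 and 4.1] proved that most $A\in\mathcal B$ have no conical points and satisfy
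$$\underline K=\underline G=\kappa,\qquad \overline K=\overline G=\infty\qquad\text{at most points of }A.$$
They obtained the same equalities for most convex surfaces. To my knowledge these are still the best results on these curvatures. Other work on typical Alexandrov surfaces, such as [AdZ] and [RV], concerns geodesics and distance functions.

There are related results on the extrinsic directional curvatures of most convex surfaces. Zamfirescu [Za] showed that they vanish almost everywhere. Adiprasito [Ad] showed that at some point they are infinite in all directions.

### New results

Let
$$h(x)=\liminf_{\rho\to0}\frac{\log\nu(B(x,\rho))}{\log\rho}.$$

**Theorem.** *Most surfaces $A\in\mathcal B$ have all of the following properties.*

**(a)** *At every point $x\in A$, $\underline K(x)=\underline G(x)=\kappa$. Indeed $\underline G_a(x)=\kappa$ for all $0<a<\pi/3$.*

**(b)** *At every point $x\in A$, $\overline K(x)=\infty$.*

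**(c)** *The measure $\nu$ is concentrated on a set of Hausdorff dimension $0$, and $\overline G=\kappa$ holds $\mu$-almost everywhere.*

**(d)** *For every $\tau\in[\kappa,\infty]$, the set $\{\overline G=\tau\}$ has Hausdorff dimension $2$ in every nonempty open subset of $A$.*

**(e)** *One has $0\le h\le2$ everywhere, and $h=0$ at most points. For every $\beta\in[0,2]$, the set $\{h=\beta\}$ has Hausdorff dimension $\beta$ in every nonempty open set. Wherever $h<2$, one has $\overline G=\infty$.*

**Corollary.** *Most convex surfaces in $\mathbb R^3$, for the Pompeiu–Hausdorff metric, satisfy (a)–(e) with $\kappa=0$.*

Thus, on a typical surface, $(\underline K,\underline G,\overline G,\overline K)$ takes exactly the values $(\kappa,\kappa,\tau,\infty)$ with $\tau\in[\kappa,\infty]$. In particular, the Gaussian curvature in Alexandrov's sense exists at no point, not even as $+\infty$. So Adiprasito's theorem has no analogue for these intrinsic curvatures.

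The main new statements are (a), (b) and (d). Part (c) is an intrinsic counterpart of [Za]. Part (e) is modelled on a theorem of Buczolich and Seuret [BS] about typical measures on a cube. Parts (a), (b) and (e) contain the curvature theorem of [IRV].

## 2. Standard facts

Let $\mathbb M_k$ be the model plane of curvature $k$. General references are [BGP] and [BBI].

**(F1) Segments.** Angles are at least the comparison angles in $\mathbb M_\kappa$, and segments do not branch. Hence, if three points satisfy the strict triangle inequalities, any three segments joining them form a simple closed curve. A proper subsegment of a segment is the only segment between its ends. The points joined to a given point by a unique segment form a dense $G_\delta$ set.

**(F2) Non-conical points.** The directions at $x$ form a circle of length $2\pi-\omega(\{x\})$, in which the directions of segments are dense. Suppose $x$ is non-conical, so that its tangent cone is $\mathbb R^2$. Then for each $\varepsilon>0$ some neighbourhood of $x$ is $(1+\varepsilon)$-bi-Lipschitz to an open planar set.

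Put $\log y=d(x,y)\xi$, where $\xi$ is the direction of any segment from $x$ to $y$. Uniformly in these choices,
$$d(y,z)=|\log y-\log z|+o\big(d(x,y)+d(x,z)\big).\tag{1}$$
If the segment $[xp]$ is unique and has direction $u$ at $x$, the first variation formula [OS] gives
$$d(p,y)=d(p,x)-\langle u,\log y\rangle+o(d(x,y)).\tag{2}$$

**(F3) Measures.** A ball has at most the area of a ball of the same radius in $\mathbb M_\kappa$. There is $C_A\ge1$ such that $\mu(B(x,\rho))\le C_A\rho^2$ for all $\rho$, and $\mu(B(x,\rho))\ge\rho^2/C_A$ for $\rho\le1$.

The surface has bounded integral curvature, and $\nu\ge0$ [Ma, Ri]. The *inner angle* of a triangle $T$ at a vertex is the length of the arc of directions pointing into $T$. It is at least the angle between the two sides. At a non-conical vertex the two are equal if the inner angle is at most $\pi$. The Gauss–Bonnet formula [AZ] reads
$$\text{sum of the inner angles of }T=\pi+\omega(T).\tag{3}$$
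The sides contribute nothing to (3): the two turns of a segment are non-positive, and their sum is the $\omega$-measure of its interior, which is non-negative.

**(F4) Convergence.** Let $A_n\to A=(S,d)$ in $\mathcal A(\kappa)$. By Perelman's stability theorem [Ka], we may write $A_n=(S,d_n)$ for large $n$, with $d_n\to d$ uniformly. We always do so.

Then $\mu_n\to\mu$ weakly [BGP]. The total variations of the $\omega_n$ are therefore bounded, so $\omega_n\to\omega$ weakly [AZ, Chapter VII]. Hence $\nu_n\to\nu$ weakly. Angles between converging segments converge if the limit vertex is non-conical [IRV, Lemma 3.2].

**(F5) Typical surfaces and dense families.** Most $A\in\mathcal B$ have no conical points [IRV]. On most $A\in\mathcal B$, most points are *endpoints*, that is, interior to no segment [AdZ]. Smooth surfaces with Gaussian curvature $>\kappa$ are dense in $\mathcal B$ [RV, §3].

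Take a fine geodesic triangulation of such a smooth surface, and replace each face by the triangle of $\mathbb M_\kappa$ with the same sides. All angles strictly decrease, so every vertex of the triangulation becomes conical. We call the result a *strict polyhedron*. It tends to the smooth surface as the mesh tends to $0$ [IRV, Lemma 2.3]. So strict polyhedra are dense in $\mathcal B$.

To show that most surfaces belong to a set, we will show that its interior is dense.

## 3. Three lemmas on triangles

In this section $A$ has no conical points. Call a triangle *stable* if each side is the only segment between its ends.

**Lemma 1.** *Let $A_n\to A$, where $A_n=A$ is allowed, and let $T$ be a triangle in $A$. Suppose three segments of $A_n$ form a closed curve and converge uniformly to the sides of $T$. Then, for large $n$, they bound a triangle $T_n$ with these properties:*

- *every compact subset of $T$ eventually lies in $T_n$;*
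- *the diameter, the angles, the area and $\sigma(T_n)$ converge to the corresponding quantities for $T$.*

*If $T$ is stable, this applies to any segments joining three points that converge to its vertices.*

*Proof.* By (F1), the closed curves are eventually simple. Choose a neighbourhood of $\overline T$ homeomorphic to the plane, and let $T_n$ be the inside of the $n$-th curve there. By winding numbers, $T_n$ eventually contains any given compact subset of $T$ and lies in any given neighbourhood of $\overline T$. The convergence statements follow from this, from (F4), and from $\mu(\partial T)=0$. The last assertion follows from the Arzelà–Ascoli theorem. ∎

**Lemma 2.** *Let triangles $T_k$ shrink to a point $x$, which they need not contain. Then their comparison angles, angles and inner angles differ by $o(1)$. If all angles are at least some $a>0$, then for large $k$*
$$e(T_k)=\kappa\mu(T_k)+\nu(T_k).\tag{4}$$

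*Proof.* At each vertex,
$$\text{comparison angle}\le\text{angle}\le\text{inner angle}.$$
The sum of the comparison angles tends to $\pi$. So does the sum of the inner angles, by (3) and $\omega(\{x\})=0$. This proves the first claim.

If all angles are at least $a$, each inner angle is at most $\pi-2a+o(1)$, so it eventually equals the angle. Then (3) becomes (4). ∎

The next lemma turns a vertex into an interior point.

**Lemma 3.** *Let $T=xpq$ be a triangle with inner angle $\alpha<\pi$ at $x$, and suppose the segments $[xp]$ and $[xq]$ are unique. Then there are points $x_j\to x$, each joined to $p$ and to $q$ by unique segments, such that the triangles $T_j$ with sides $[x_jp],[pq],[qx_j]$ contain $x$. They converge to $T$ as in Lemma 1.*

*Proof.* Let $u_p,u_q$ be the directions of the sides at $x$, and let $b$ be their unit bisector. Note that $\alpha>0$. By (F1) and (F2), we can choose $x_j$ uniquely joined to $p$ and $q$, with
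$$\log x_j=-\delta_jb+o(\delta_j),\qquad \delta_j=d(x,x_j)\to0.$$
Lemma 1 provides the triangles $T_j$. From now on $j$ is large. The segment $[xx_j]$ starts outside the inner angle of $T$ and, by (F1), meets $\partial T$ only at $x$. Thus $x_j\notin\overline T$.

By (2),
$$d(x_j,p)-d(x,p)=\delta_j\cos(\alpha/2)+o(\delta_j).$$
So $x_j,x,p$ satisfy the strict triangle inequalities, and $[x_jp]\cap[xp]=\{p\}$.

We claim that $[x_jp]$ misses $[xq]$. Otherwise, along a subsequence, choose $z_j\in[x_jp]\cap[xq]$. Since $[x_jp]\to[xp]$, we have $s_j:=d(x,z_j)\to0$. Put $v_j=\delta_jb+s_ju_q$. Applying (1) and (2) to the identity $d(x_j,z_j)=d(x_j,p)-d(z_j,p)$ gives
$$|v_j|=\langle v_j,u_p\rangle+o(\delta_j+s_j).$$
This is impossible, because $|v_j|\ge(\delta_j+s_j)\cos(\alpha/2)$ and the angle between $v_j$ and $u_p$ is at least $\alpha/2$. The claim follows. The same arguments apply with $p$ and $q$ exchanged.

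Consequently the three arcs $[pq]$, $\Gamma=[px]\cup[xq]$ and $\Gamma_j=[px_j]\cup[x_jq]$ meet only at their ends. In a neighbourhood of $\overline T$ homeomorphic to the plane, one of three such arcs lies, apart from its ends, inside the Jordan curve formed by the other two.

That arc is not $\Gamma_j$, because $x_j\notin T$. It is not $[pq]$ either: since $\Gamma_j\to\Gamma$ uniformly, the curve $\Gamma\cup\Gamma_j$ has winding number $0$ about the midpoint of $[pq]$. So it is $\Gamma$, and $x\in T_j$. ∎

## 4. Proof of (b)

By (F5), part (b) follows from this criterion.

**Proposition 4.** *Let $A$ have no conical points. If points joined to $x$ by more than one segment accumulate at $x$, then $\overline K(x)=\infty$. If endpoints are dense in $A$, this holds at every $x$.*

*Proof.* Let $y$ be joined to $x$ by two segments, making an angle $\varphi>0$ at $x$. By (1), $\varphi\to0$ as $y\to x$.

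Choose $p$ and $q$ on the two segments, both at a small distance $w$ from $y$. By (F1), the segments $[xp]$ and $[xq]$ are unique, and $0<d(p,q)\le2w$. Together with any segment $[pq]$, they bound a triangle $T$ in a chart about $x$.

As $y\to x$, these triangles shrink to $x$. By Lemma 2, their inner angle at $x$ is less than $\pi$ once $y$ is close enough to $x$. Fix such a $y$ and let $w\to0$. The comparison triangle is isosceles and its base tends to $0$, so its base angles tend to $\pi/2$. Hence
$$e(T)\ge\varphi-o(1),\qquad\sigma(T)\to0.$$
We thus have arbitrarily small triangles with vertex $x$ and arbitrarily large $e/\sigma$. Lemma 3 gives such triangles containing $x$. Therefore $\overline K(x)=\infty$.

For the last assertion, suppose that every point of a small closed coordinate disc $\Omega$ about $x$ is joined to $x$ by a unique segment. For $y\in\Omega$ and $0<t<1$, let $H_t(y)$ be the point of $[xy]$ at distance $t\,d(x,y)$ from $x$. The maps $H_t$ are continuous and tend uniformly to the identity as $t\to1$.

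Let $z\ne x$ be an interior point of $\Omega$. For $t$ near $1$, the curve $H_t(\partial\Omega)$ winds once about $z$, so $z\in H_t(\Omega)$. Thus $z$ is interior to a segment, and endpoints are not dense. ∎

## 5. Proof of (a)

### A surgery

Let $\operatorname{sn}_k$ be the solution of $f''+kf=0$ with $f(0)=0$ and $f'(0)=1$. Near a vertex of total angle $2\pi\gamma$, where $0<\gamma<1$, a $\kappa$-polyhedron has the metric
$$dr^2+\gamma^2\operatorname{sn}_\kappa(r)^2d\theta^2.$$
Let $t\ge0$, and let $f_0>0$ be small. Remove the ball about the vertex whose circumference is $2\pi f_0$. Glue in the small round disc of $\mathbb M_{\kappa+t}$ with the same circumference.

The new metric has the form $dr^2+f(r)^2d\theta^2$. At the seam, the one-sided slopes of $f$ are positive and satisfy
$$(f'_{\rm in})^2=1-(\kappa+t)f_0^2,\qquad (f'_{\rm out})^2=\gamma^2-\kappa f_0^2.$$
If $tf_0^2\le1-\gamma^2$, then $f''+\kappa f\le0$ as a distribution. The new surface then has curvature $\ge\kappa$, as one sees by mollifying $f$ near the seam. In the modified region it has no conical points, and $\nu=-(f''+\kappa f)\,dr\,d\theta$. We use two cases.

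- **Truncation:** $t=0$ and $f_0$ is arbitrarily small.
- **Capping:** $t>0$ and $tf_0^2=1-\gamma^2$. Here $f$ is $C^1$, so the seam carries no mass, and $\nu=t\mu$ on the inserted disc.

### The category argument

For $\varepsilon>0$, let $\mathcal U_\varepsilon$ be the set of $A\in\mathcal B$ covered by triangles $T$ satisfying
$$\operatorname{diam}T<\varepsilon,\quad \text{all angles}>\frac\pi3-\varepsilon,\quad \Big|\frac{e(T)}{\sigma(T)}-\kappa\Big|<\varepsilon,\quad \Big|\frac{e(T)}{\mu(T)}-\kappa\Big|<\varepsilon.\tag{5}$$

Let $M$ be obtained from a strict polyhedron by truncating all vertices, with $f_0$ very small. Such surfaces have no conical points and are dense in $\mathcal B$. We show that $M$ is an interior point of $\mathcal U_\varepsilon$.

First, every $x\in M$ is a vertex of arbitrarily small stable triangles isometric to equilateral triangles of $\mathbb M_\kappa$. This is clear if $x$ is not on a seam.

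If $x$ is on a seam, place the triangle in the inserted disc, symmetrically about the radius through $x$. The disc is surrounded by a collar, much wider than the disc, on which $f$ is increasing. Radial projection of the collar onto the seam strictly shortens any path that leaves the disc and stays in the collar. So the only segment between two points of the closed disc is their chord, and the triangle is stable.

These triangles have $e=\kappa\mu$, so the small ones satisfy (5). By Lemma 3, every $x\in M$ lies *inside* a stable triangle satisfying (5). By compactness, $M$ is covered by finitely many compact sets, each contained in such a triangle. If $A_n\to M$, Lemma 1 now shows that $A_n\in\mathcal U_\varepsilon$ for large $n$.

Hence $\mathcal U_\varepsilon$ has dense interior. Most surfaces therefore lie in every $\mathcal U_{1/k}$ and have no conical points. On such a surface, $\underline K\le\kappa$ and $\underline G_a\le\kappa$ everywhere, for all $a<\pi/3$.

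Conversely, (4) gives $\underline G_a\ge\kappa$. Angle comparison gives $e(T)\ge\kappa\sigma_\kappa(T)$, where $\sigma_\kappa(T)$ is the area of the comparison triangle in $\mathbb M_\kappa$. By the formulas of L'Huilier and Heron, $\sigma_\kappa(T)/\sigma(T)\to1$ uniformly as $\operatorname{diam}T\to0$. So $\underline K\ge\kappa$. This proves (a). ∎

## 6. From balls to triangles, and the proof of (c)

Put
$$F(y,\rho)=\frac{\nu(B(y,\rho))}{\pi\rho^2},\qquad D(x)=\sup_{\lambda\ge1}\ \limsup_{\rho\to0}\ \sup_{d(x,y)\le\lambda\rho}F(y,\rho).$$

**Lemma 5.** *Let $A$ have no conical points. Then $\kappa\le\overline G(x)\le\kappa+D(x)$. Moreover $\overline G(x)=\kappa+D(x)$ if there are $y_k\in A$ and $\rho_k\to0$ with*
$$\limsup_k \frac{d(x,y_k)}{\rho_k}\le1,\qquad F(y_k,\rho_k)\to D(x).\tag{6}$$

*Proof.* The lower bound follows from (4).

Given $\rho_k\to0$, (F2) provides charts $\phi_k$ about $x$ with the following properties: $\phi_k(x)=0$, the images are discs about $0$ with radii tending to infinity, and the bi-Lipschitz constants with respect to $d/\rho_k$ tend to $1$.

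In these charts $\rho_k^{-2}\mu$ converges to Lebesgue measure $\mathcal L$, and segments with converging ends converge to straight segments. So three points converging to the vertices of a Euclidean triangle $\Delta$ span triangles $T_k$ converging to $\Delta$, in the sense described in the proof of Lemma 1.

If $D(x)<\infty$, the images of $\rho_k^{-2}\nu$ are locally bounded. Along a subsequence they converge weakly to a measure $\nu_\infty$. The definition of $D(x)$ gives $\nu_\infty(B)\le D(x)\mathcal L(B)$ for every disc $B$. Hence $\nu_\infty\le D(x)\mathcal L$. If $T_k$ converges to $\Delta$, it follows that
$$\frac{\nu(T_k)}{\mu(T_k)}\longrightarrow\frac{\nu_\infty(\Delta)}{\mathcal L(\Delta)}\le D(x).\tag{7}$$

Now let $T_k\ni x$ be shrinking triangles with all angles at least $a$, and take $\rho_k=\operatorname{diam}T_k$. By Lemma 2, a subsequence converges to a non-degenerate triangle $\Delta$. So (4) and (7) give the upper bound.

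Finally, assume (6) and use those $\rho_k$. Along a subsequence, the balls $B(y_k,\rho_k)$ converge in the charts to a unit disc $B$ with $0\in\overline B$. If $\Delta\ni0$ is an open equilateral triangle, the preimages of its vertices eventually span triangles $T_k\ni x$. By Lemma 2, their angles tend to $\pi/3$.

If $D(x)=\infty$, choose $\Delta\supset\overline B$. Then $\nu(T_k)/\mu(T_k)\to\infty$, and (4) gives $\overline G(x)=\infty$.

If $D(x)<\infty$, then $\nu_\infty(\overline B)\ge\pi D(x)$. This forces $\nu_\infty=D(x)\mathcal L$ on $B$. There are equilateral triangles $\Delta\ni0$ with an arbitrarily small proportion of their area outside $B$: take one inside $B$ with a vertex at $0$, and translate it slightly. Now (4) and (7) give $\overline G(x)\ge\kappa+D(x)$. ∎

**Proof of (c).** Let $\mathcal V_k$ be the set of surfaces containing a finite union $O_k$ of open balls, with radii $\rho_i$, such that
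$$\sum_i\rho_i^{1/k}<2^{-k},\qquad \nu(A\setminus O_k)<2^{-k}.$$
On a strict polyhedron, $\nu$ has finite support. By (F4), every strict polyhedron is an interior point of $\mathcal V_k$. So most surfaces lie in every $\mathcal V_k$.

On such a surface, $\liminf_k O_k$ has Hausdorff dimension $0$, and it carries $\nu$ by the Borel–Cantelli lemma. In particular $\nu\perp\mu$. Since $\mu$ is doubling, the differentiation theorem gives $F(x,\rho)\to0$ for $\mu$-almost every $x$. At such a point $D(x)=0$, because
$$F(y,\rho)\le(\lambda+1)^2F(x,(\lambda+1)\rho)\qquad\text{when }d(x,y)\le\lambda\rho.$$
Lemma 5 and (F5) complete the proof. ∎

## 7. Proof of (d)

### 7.1. Polyhedra with many small vertices

**Lemma 6.** *Let $P$ be a strict polyhedron with vertex set $V$. For small $s>0$ there are surfaces $P_s\in\mathcal B$ and $\kappa$-polyhedra $Q_{s,n}\in\mathcal B$ such that $P_s\to P$ as $s\to0$, and $Q_{s,n}\to P_s$ as $n\to\infty$. There are constants $c,C>0$, depending only on $P$, such that for $n\ge n(s)$:*

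1. *the vertex set of $Q_{s,n}$ is $V\cup V'$, where $V'$ is $C/n$-dense;*
2. *the balls of radius $c/n$ about the vertices are disjoint and carry the cone metric of §5;*
3. *$cs/n^2\le\omega(\{v\})\le Cs/n^2$ for every $v\in V'$.*

*Proof.* Parametrize small triangles of $\mathbb M_k$ by the standard simplex as follows. For $k=0$, use the affine map. For $k\ne0$, realize $\mathbb M_k$ as a sphere or hyperboloid in $\mathbb R^3$, and centrally project the flat triangle spanned by the vertices.

Under this parametrization, lines go to geodesics. The parametrization of an edge depends only on $k$ and the length of the edge. The pulled-back metric depends continuously on $k$ and the side lengths.

Let $P_s$ be obtained by replacing each face of $P$ by the triangle of $\mathbb M_{\kappa+s}$ with the same sides. For small $s$ the total angles at $V$ remain below $2\pi$, so $P_s\in\mathcal B$. The parametrizations give maps $P\to P_s$ whose bi-Lipschitz constants tend to $1$.

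Subdivide each simplex regularly into $n^2$ triangles. This triangulates $P_s$ by geodesic triangles with sides comparable to $1/n$ and angles bounded below, with constants depending only on $P$. Let $V'$ be the set of new vertices. Replace each small triangle by the triangle of $\mathbb M_\kappa$ with the same sides, and call the result $Q_{s,n}$.

After rescaling by $n$, the curvatures of both kinds of small triangle tend to $0$. Their parametrizations therefore give maps $P_s\to Q_{s,n}$ whose bi-Lipschitz constants tend to $1$. The bounds on sides and angles give statements 1 and 2.

By Legendre's theorem, each angle of such a small triangle in $\mathbb M_k$ exceeds the corresponding Euclidean angle by $k\sigma/3+o(n^{-2})$. So the replacement decreases each angle by $s\sigma/3+o(n^{-2})$, uniformly for fixed $s$. Each new vertex belongs to six triangles and had total angle $2\pi$ in $P_s$. This gives statement 3. The total angles at $V$ also decrease, so $Q_{s,n}\in\mathcal B$. ∎

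### 7.2. Marked points

Let $t>0$ and $0<\ell<\varepsilon<1$, and put $r=\ell^{1+\varepsilon}$. Call $w\in A$ *$(t,\varepsilon,\ell)$-marked* if the following hold.

- **(M1)** $\nu(B(w,r/\varepsilon))<\varepsilon r^2$.
- **(M2)** There are $y\in A$ and $\rho\in[r/\varepsilon,\ell]$ with $d(w,y)<(1+\varepsilon)\rho$ and $F(y,\rho)>t-\varepsilon$.
- **(M3)** $F(y,\rho)<t+\varepsilon$ whenever $d(w,y)\le\ell/\varepsilon$ and $r\le\rho\le\ell$.

Let $\mathcal W(t,\varepsilon)$ be the set of $A\in\mathcal B$ such that, for some $\ell<\varepsilon$, all points outside a set of area $<\varepsilon$ are at distance $<\ell$ from a $(t,\varepsilon,\ell)$-marked point.

**Lemma 7.** *The set $\mathcal W(t,\varepsilon)$ has dense interior.*

*Proof.* Fix a strict polyhedron $P$. Cap every vertex $v\in V'$ of $Q_{s,n}$ with a disc of curvature $\kappa+t$. Keep the name $v$ for the centre of the cap, and let $\rho_v$ be its radius.

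By Lemma 6, the parameter $f_0=\sqrt{(1-\gamma^2)/t}$ is comparable to $\sqrt{s/t}\,/n$, with constants depending only on $P$. Both $\rho_v$ and the radius of the removed ball are $(1+o(1))f_0$ as $n\to\infty$. Fix any $s$ small enough that $10f_0<c/n$ for all $v$ and all large $n$. The surgeries then take place well inside disjoint cone neighbourhoods.

Call the resulting surface $M_n$. Radial maps between the removed balls and the caps have bi-Lipschitz constants tending uniformly to $1$. Hence $M_n\to P_s$. It suffices to show that $M_n$ is an interior point of $\mathcal W(t,\varepsilon)$ for large $n$.

On $M_n$, the measure $\nu$ consists of $t\mu$ on the caps and of atoms at $V$. For each $v\in V'$, choose a point $w_v$ at distance $(1+\varepsilon/2)\rho_v$ from $v$. Put $\ell=C'/n$, with $C'$ independent of $n$ and so large that $\rho_v\le\ell$ and the points $w_v$ are $\ell/2$-dense. Then $r/\rho_v\to0$ uniformly.

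Keep only those $w_v$ with $d(w_v,V)>2\ell/\varepsilon$. For large $n$, each of them satisfies:

- $\nu(\overline B(w_v,2r/\varepsilon))=0$;
- $r/\varepsilon\le\rho_v$ and $F(v,\rho_v)>t-\varepsilon$;
- $\nu(\overline B(y,\rho))<(t+\varepsilon)\pi\rho^2$ whenever $d(w_v,y)\le\ell/\varepsilon$ and $r\le\rho\le\ell$.

The third statement holds because these closed balls miss $V$. So $\nu\le t\mu$ on them, and the area bound in (F3) applies. Also, for large $n$, we have $\ell<\varepsilon$, and the closed $3\ell/\varepsilon$-neighbourhood $N$ of $V$ has area $<\varepsilon$.

Fix such an $n$, and let $A_j\to M_n$. By (F4), the finitely many retained points satisfy (M1) and (M2) in $A_j$ for large $j$. They also satisfy (M3). Otherwise a subsequence of violating pairs $(y_j,\rho_j)$ would converge to a pair with $\nu(\overline B(y,\rho))\ge(t+\varepsilon)\pi\rho^2$, contradicting the third statement.

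Finally, for large $j$ we have $\mu_j(N)<\varepsilon$, and every point outside $N$ is at $d_j$-distance $<\ell$ from a retained point. Thus $A_j\in\mathcal W(t,\varepsilon)$. ∎

### 7.3. A Cantor set inside each level set

Most surfaces $A$ have no conical points, satisfy (c), and lie in $\mathcal W(t,\varepsilon)$ for all rational $t>0$ and $\varepsilon\in(0,1)$. Fix such an $A$, a nonempty open set $U\subset A$, and $\tau\in[\kappa,\infty]$. Choose positive rationals $t_k\to\tau-\kappa$.

**Construction.** We construct finite sets $W_k$ and numbers $\varepsilon_k,r_k\in(0,1)$ such that
$$\nu(B(w,r_k/\varepsilon_k))<\varepsilon_kr_k^2\qquad(w\in W_k).\tag{8}$$
Choose $\varepsilon_0$ with $200C_A^2\sqrt{\varepsilon_0}\le1$. Let $W_0$ consist of one point $w_0\in U$ at which $F(w_0,\rho)\to0$. Choose $r_0$ so small that (8) holds and $\overline B(w_0,r_0)\subset U$.

Suppose $W_k$ is given, and let $w\in W_k$. Call $z\in B(w,r_k/2)$ *good* if
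$$\nu(B(z,\rho))\le\sqrt{\varepsilon_k}\,\rho^2\qquad\text{for all }0<\rho\le r_k/(2\varepsilon_k).\tag{9}$$
All the balls in (9) lie in $B(w,r_k/\varepsilon_k)$. By (8) and the $5r$-covering lemma, the points of $B(w,r_k/2)$ that are not good have area at most
$$25C_A\sqrt{\varepsilon_k}\,r_k^2\le r_k^2/(8C_A).$$
So the good points have area at least $r_k^2/(8C_A)$.

Choose a positive rational
$$\varepsilon_{k+1}\le\min\{\varepsilon_k/2,\ r_k^{k+2}/(16C_A)\}.$$
Let $\ell_{k+1}<\varepsilon_{k+1}$ be a scale witnessing $A\in\mathcal W(t_{k+1},\varepsilon_{k+1})$, and put $r_{k+1}=\ell_{k+1}^{1+\varepsilon_{k+1}}$.

For each $w\in W_k$, the good points at distance $<\ell_{k+1}$ from a marked point have area at least $r_k^2/(16C_A)$. Take a maximal $5\ell_{k+1}$-separated subset of them. For each of its points, choose a marked point at distance $<\ell_{k+1}$. Call these marked points the *children* of $w$. They are $3\ell_{k+1}$-separated, and their number is at least
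$$c_1\,r_k^2/\ell_{k+1}^2,\qquad c_1=1/(400C_A^2).\tag{10}$$

Let $W_{k+1}$ be the set of all children. Condition (M1) gives (8) at level $k+1$. The closed balls of radius $r_{k+1}$ about the children of $w$ lie in $B(w,r_k)$. By induction, for $k\ge1$ the balls $\overline B(w,r_k)$ with $w\in W_k$ are at mutual distances at least $\ell_k$. Put
$$E=\bigcap_k\ \bigcup_{w\in W_k}\overline B(w,r_k)\subset U.$$

**We have $\overline G=\tau$ on $E$.** Let $x\in E$, and let $w_k\in W_k$ satisfy $d(x,w_k)\le r_k$. Fix $\lambda\ge1$. Suppose $d(x,y)\le\lambda\rho$ and $r_{k+1}\le\rho\le r_k$, with $k$ large.

If $\rho\le\ell_{k+1}$, then $d(w_{k+1},y)\le(\lambda+1)\ell_{k+1}\le\ell_{k+1}/\varepsilon_{k+1}$. So (M3) gives
$$F(y,\rho)<t_{k+1}+\varepsilon_{k+1}.$$

If $\rho>\ell_{k+1}$, let $z$ be the good point used to choose $w_{k+1}$. Then $B(y,\rho)\subset B(z,(\lambda+3)\rho)$ and $(\lambda+3)\rho\le r_k/(2\varepsilon_k)$. So (9) gives
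$$F(y,\rho)\le(\lambda+3)^2\sqrt{\varepsilon_k}.$$

Hence $D(x)\le\tau-\kappa$. On the other hand, (M2) at $w_k$ gives $y_k$ and $\rho_k\to0$ with
$$d(x,y_k)\le(1+2\varepsilon_k)\rho_k,\qquad F(y_k,\rho_k)>t_k-\varepsilon_k.$$
Thus $D(x)=\tau-\kappa$ and (6) holds. Lemma 5 gives $\overline G(x)=\tau$.

**The set $E$ has dimension $2$.** Define a probability measure $m$ on $E$ by dividing the mass of each ball equally among its children. By (10) and the inequality $\ell_{k+1}\le r_k^{k+2}$, a ball of level $k+1$ has mass at most
$$c_1^{-1}\ell_{k+1}^{\,2-2/(k+2)}=r_{k+1}^{\,2-o(1)}.$$
Fix $0<\alpha<2$. For all large $k$, each ball of level $k$ then has mass at most $r_k^\alpha$.

Let $x\in E$ and $r_{k+1}\le\rho<r_k$, with $k$ large. The ball $B(x,\rho)$ meets only one ball of level $k$. If $\rho\le\ell_{k+1}$, it also meets only one ball of level $k+1$, so $m(B(x,\rho))\le r_{k+1}^\alpha\le\rho^\alpha$.

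Otherwise, by (F3), it meets at most $9C_A^2(\rho/\ell_{k+1})^2$ balls of level $k+1$. By (10), each of these has mass at most $c_1^{-1}r_k^{\alpha-2}\ell_{k+1}^2$. So
$$m(B(x,\rho))\le9C_A^2c_1^{-1}\rho^2r_k^{\alpha-2}\le9C_A^2c_1^{-1}\rho^\alpha.$$
The mass distribution principle gives $\dim_HE\ge\alpha$. Since $\alpha<2$ was arbitrary, (d) follows. ∎

## 8. Proof of (e)

Let $\mathcal X_k$ be the set of surfaces for which there are $\ell<1/k$ and a finite set $Y$ with
$$A=\bigcup_{y\in Y}B(y,\ell),\qquad\nu(B(y,\ell^k))>\ell^{2+1/k}\quad(y\in Y).$$
This set is open by (F4). By Lemma 6 it contains $Q_{s,n}$ for large $n$, with $Y=V'$ and $\ell=2C/n$. So it is dense.

Hence most surfaces have no conical points and lie in every $\mathcal X_k$. Fix such a surface, and write $\ell_k,Y_k$ for the corresponding data.

Since $\nu$ is finite, $h\ge0$. Every $x$ satisfies $\nu(B(x,2\ell_k))>\ell_k^{2+1/k}$ for all $k$, so $h\le2$. In the same way, $h=0$ on the dense $G_\delta$ set $\limsup_k\bigcup_{y\in Y_k}B(y,\ell_k^k)$.

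If $h(x)<\beta$, then $x$ is the centre of arbitrarily small balls with $\nu(B(x,\rho))\ge\rho^\beta$. The $5r$-covering lemma gives $\dim_H\{h<\beta\}\le\beta$. Applying this to exponents slightly above and slightly below $\beta$, we get
$$\dim_H\{h\le\beta\}\le\beta,\qquad\mathcal H^\beta(\{h<\beta\})=0.\tag{11}$$
This settles the cases $\beta=0$ and $\beta=2$.

For $0<\beta<2$ we use the mass transference principle of Beresnevich and Velani [BV, Theorem 3], which applies to $A$ by (F3). It states that if $\rho_i\to0$ and $\limsup_iB(y_i,\rho_i)$ has full area, then $\limsup_iB(y_i,\rho_i^{2/\beta})$ has infinite $\mathcal H^\beta$-measure in every ball. Thus
$$E_\beta=\limsup_k\bigcup_{y\in Y_k}B(y,\ell_k^{2/\beta})$$
has infinite $\mathcal H^\beta$-measure in every ball.

If $x\in E_\beta$, then $\nu(B(x,2\ell_k^{2/\beta}))>\ell_k^{2+1/k}$ for infinitely many $k$, so $h(x)\le\beta$. By (11), the set $\{h=\beta\}$ has dimension $\beta$ in every ball.

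Finally, if $h(x)<2$, then $\limsup_{\rho\to0}F(x,\rho)=\infty$. Lemma 5, with $y_k=x$, gives $\overline G(x)=\infty$. This completes the proof of the Theorem. ∎

## 9. Proof of the Corollary

Take $\kappa=0$. Let $\Phi$ send a convex surface to the isometry class of its intrinsic metric.

Consider the space of congruence classes of convex compacta in $\mathbb R^3$ of dimension $2$ or $3$. Passing to the boundary surface (the double, in dimension $2$) is a homeomorphism from this space onto the Gromov–Hausdorff space of $2$-spheres with curvature $\ge0$. This is [Be, Theorem 1.1], which rests on theorems of Alexandrov, Pogorelov and Volkov.

The quotient map to congruence classes is continuous and open. Three-dimensional bodies form an open set. By (F4), the spheres form an open subset of $\mathcal B$. Hence $\Phi$ is a continuous open map into $\mathcal B$.

Under such a map, the preimage of an open dense set is open and dense. So the preimage of the residual set given by the Theorem is residual. ∎
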